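\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\itr}{int}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\one}{\mathbf 1}
\title{Spheres of origin and the quantitative Sperner lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A labeled triangulation of a ball with an essential boundary map has a fully labeled simplex. For every nonzero class in a positive stable stem, we determine the logarithm of the least number of such simplices up to an absolute constant factor. The answer is given by the sphere of origin. If the class has stem $k$ and first appears on $S^q$, then the minimum over PL triangulations lies between two fixed positive powers of $\binom{k+q}{q}$. In particular, it is polynomial in $k$ exactly when $q$ is bounded, and exponential exactly when $q$ is comparable to $k$.

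For simplicial maps between spheres, the lower bound holds for every essential class of positive stem, stable or not. It comes from a desuspension theorem: if few colors are heavily repeated in each simplex over one target facet, then the map is an iterated suspension up to homotopy. The same method disproves Musin's conjecture that nine faces suffice for $\pi_4(S^2)$. The proofs use the moment curve, highly connected complements, and PL block bundles.
\end{abstract}

\section{Introduction}\label{sec:intro}

If the vertices of a triangulated ball are colored so that the boundary map is essential, then some simplex receives every color \cite{Sperner,Mus16}. When the boundary and the target sphere have equal dimensions, the least number of these simplices is the absolute value of the degree. Musin \cite{Mus} asked for this number for an arbitrary homotopy class, and proved the lower bound nine in the first two stems. What governs it in higher stems? We show that in the stable range it is governed by a classical invariant, the lowest sphere to which the class desuspends.

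\subsection{Triangulations and the sphere of origin}

Throughout, $k\ge1$ and $m=n+k$. Triangulations are PL, that is, combinatorial. This class contains the smooth triangulations of spheres \cite{Wh40} and the geometric triangulations of convex polytopes considered in \cite{Mus}.

A labeling $L$ of the vertices of a triangulation $T$ by the colors $0,\ldots,n+1$ extends to a simplicial map $f_L:T\to\Delta^{n+1}$. An $(n+1)$-simplex with all $n+2$ colors is \emph{fully labeled}, and $C(T,L)$ is the number of these simplices. If $T$ triangulates $S^m$ and $C(T,L)=0$, then $f=f_L$ represents a class in $\pi_m(\partial\Delta^{n+1})=\pi_m(S^n)$. For a target facet $\sigma$, let $\mu(f,\sigma)$ be the number of source $n$-faces mapping onto $\sigma$. For $a\in\pi_m(S^n)$, put
\[
 \mu_{\PL}(a)=\min_{[f]=a,\ \sigma}\mu(f,\sigma),\qquad
 C(a)=\min_{[\partial f_L]=a}C(T,L).
\]
The second minimum is over labeled $(m+1)$-balls with no fully labeled simplex in the boundary. The number $\mu(m,n,a)$ of \cite{Mus} restricts the first minimum to smooth triangulations, so $\mu_{\PL}(a)\le\mu(m,n,a)$.

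For $a\ne0$, let $q(a)$ be the least $q\le n$ such that $a\in\Sigma^{n-q}\pi_{q+k}(S^q)$. The sphere $S^{q(a)}$ is the \emph{sphere of origin} of $a$. Freudenthal's theorem gives $2\le q(a)\le k+1$. Our two bounds are
\begin{equation}\label{eq:bounds}
 N_-(k,q)=\max\Bigl\{2,\Bigl\lceil\frac{k+2}{2p}\Bigr\rceil\Bigr\}^{p}
 \quad\text{with }p=\Bigl\lceil\frac q2\Bigr\rceil,\qquad
 N_+(k,q)=\binom{k+q+3}{q+2}.
\end{equation}
Call $a$ \emph{exceptional} if $k\equiv2\pmod4$ and its stable class has Kervaire invariant one. This can happen only for $k\le126$ \cite{Br69,HHR}.

\subsection{Results}

\begin{thm}[The spherical minimum]\label{th:sphere}
Let $0\ne a\in\pi_{n+k}(S^n)$ and $q=q(a)$. Then
\[
 \mu_{\PL}(a)\ge N_-(k,q).
\]
If $q<n$ and $a$ is not exceptional, then $\mu_{\PL}(a)\le N_+(k,q)$.
\end{thm}

A \emph{filling} of a labeled sphere is a labeled ball with this boundary.

\begin{thm}[Quantitative Sperner lemma]\label{th:sperner}
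Let $K$ be a labeled triangulation of $S^{n+k}$ representing a nonzero class $a\in\pi_{n+k}(S^n)$.
\begin{enumerate}
\item If $\Sigma a\ne0$, every filling of $K$ has at least $N_-(k,q(\Sigma a))$ fully labeled simplices.
\item If $a$ is not exceptional, some filling of $K$ has at most $N_+(k,q(a))$ fully labeled simplices.
\end{enumerate}
\end{thm}

\begin{cor}[The stable range]\label{cor:stable}
Let $n\ge k+2$, $0\ne a\in\pi_{n+k}(S^n)$, and $q=q(a)$. If $k>126$, then
\begin{equation}\label{eq:stable}
 \binom{k+q}{q}^{1/7}\le C(a)\le\mu_{\PL}(a)\le\binom{k+q}{q}^{2}.
\end{equation}
For all $k\ge1$, with absolute constants,
\begin{equation}\label{eq:log}
 \log C(a)\asymp\log\mu_{\PL}(a)\asymp q\log(2+k/q).
\end{equation}
\end{cor}

Thus a count of simplices recovers the sphere of origin up to a constant factor. Both polynomial and exponential growth occur.

\begin{cor}[Growth in the stable stems]\label{cor:growth}
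Let $n\ge k+2$, $0\ne a\in\pi_{n+k}(S^n)$, and let $\ell$ be an odd prime.
\begin{enumerate}
\item If $k=2\ell-3$ and $a$ has order $\ell$, then $k^2/16\le C(a)\le\binom{k+6}{5}$.
\item If the order of $a$ is divisible by $\ell^j$, $j\ge1$, then $C(a)\ge(k/2j)^j$.
\item If $a$ has mod two Adams filtration $r<\infty$, then $C(a)\ge2^{k/(2^{r+1}-2)}$.
\end{enumerate}
\end{cor}

For instance, the image of $J$ in the stem $k=4\cdot3^{j-1}-1$ contains a class of order $3^j$ \cite{Adams}. Its count grows faster than any power of $k$. Mahowald's classes in the stems $k=2^j$, $j\ge3$, have filtration two \cite{Mah}, and for them $2^{k/6}\le C(a)\le4^{k+2}$.

Earlier work concerns the first two stems or the Hopf invariant. Bludov, Fomin, and Musin \cite{BFM} found the value nine for $\pi_3(S^2)$. Musin \cite{Mus} extended it to $\pi_{n+1}(S^n)$ and proved the lower bound nine for $\pi_{n+2}(S^n)$. Fomin \cite{Fomin} counts maximal simplices instead of $n$-faces. He shows that a map $S^{2n-1}\to S^n$ with nonzero Hopf invariant has more than $n^3/6$ of them over each facet, and points out that essential maps with zero Hopf invariant are not understood. For the count of $n$-faces, Theorem~\ref{th:sphere} covers all essential maps. Guth \cite{Guth} uses desuspension to construct maps of small dilation, a metric analogue of our upper bound.

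The main step is the following converse. For a simplex $\tau$, let $V_i(\tau)$ be its set of vertices of color $i$.

\begin{thm}[Desuspension]\label{th:desuspension}
Let $T$ triangulate $S^{n+k}$, and let $f:T\to\partial\Delta^{n+1}$ be simplicial. Let $b,s\ge1$ be integers with $2s<n$. Suppose that every simplex $\tau$ mapping onto $[0,\ldots,n]$ satisfies
\begin{equation}\label{eq:hypothesis}
 \#\{i:|V_i(\tau)|>b\}\le s,\qquad
 \sum_{i=0}^n\bigl(\min\{|V_i(\tau)|,b\}-1\bigr)<\frac k2.
\end{equation}
Then $[f]\in\Sigma^{n-2s}\pi_{2s+k}(S^{2s})$.
\end{thm}

For $b=1$ the second condition is automatic. Thus, if no simplex over the facet has more than $s$ repeated colors, the class comes from $S^{2s}$. The closest precursor is Eilenberg's theorem that one fibre of small dimension forces the Hopf invariant to vanish \cite{Eil}, refined in \cite{Fomin}. In Theorem~\ref{th:desuspension} no fibre is assumed to have small dimension, and the conclusion is an iterated desuspension, valid also outside the metastable range.

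Our last result concerns the smooth minima $\mu_n=\mu(n+2,n,a_n)$, where $a_n$ is the nonzero class in $\pi_{n+2}(S^n)\cong\Z_2$. Musin conjectured that $\mu_2=9$ \cite[Conjecture~1.5]{Mus} and asked whether $\mu_n=9$ for all $n$.

\begin{thm}[The groups $\pi_{n+2}(S^n)$]\label{th:second}
For every $n\ge2$, one has $\mu_n\ge10$.
\end{thm}

All our lower bounds apply to smooth and geometric triangulations. The upper bounds are proved only in the PL category.

Section~\ref{sec:labelings} contains the lemmas on labelings and zero sets. In Section~\ref{sec:heavy} we prove the desuspension theorem and deduce the lower bound. Section~\ref{sec:fibres} gives the upper bound and treats the second stem. Section~\ref{sec:balls} completes the proofs and lists the remaining questions.

\section{Labelings and their zero sets}\label{sec:labelings}

We use the basic facts of PL topology, including general position and regular neighbourhoods, as in \cite{RS72}. Since $\pi_m(S^1)=0$ for $m>1$, we assume $n\ge2$ unless stated otherwise.

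\subsection{Cones, pyramids, and collars}

The first lemma is the PL form of two constructions in \cite[Section~5]{Mus}.

\begin{lemma}[Cone and pyramid]\label{lem:pyramid}
For every $a\in\pi_m(S^n)$,
\[
 \mu_{\PL}(\Sigma a)\le C(a)\le\mu_{\PL}(a).
\]
\end{lemma}

\begin{proof}
Cone a labeled sphere to a vertex whose color is missing from $\sigma$. The fully labeled simplices are the cones over the faces counted by $\mu(f,\sigma)$. This gives the second inequality.

For the first, attach to a labeled ball $T$ the cone $v*\partial T$, and give $v$ the color $n+2$. We obtain a map from a sphere to $\partial\Delta^{n+2}$. It sends the ball into the facet $[0,\ldots,n+1]$ and the cone into the union of the other facets, restricting to $\partial f_L$ on the equator. Hence it represents $\Sigma a$ for a suitable orientation. Exactly $C(T,L)$ faces lie over that facet.
\end{proof}

\begin{lemma}[Extension of labelings]\label{lem:extension}
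Let $W$ be a compact PL manifold and $K$ a triangulation of $\partial W$. Suppose that $\varphi:W\to\partial\Delta^{n+1}$ is continuous and is simplicial on $K$. Then the labeled complex $K$ is an induced subcomplex of a labeled triangulation of $W$ with no fully labeled simplex.
\end{lemma}

\begin{proof}
A PL triangulation of the boundary extends over $W$ \cite{Arm}. A derived subdivision relative to $K$ makes $K$ an induced subcomplex, and later subdivisions fixing $K$ preserve this property. By relative simplicial approximation \cite{Zeeman}, one such subdivision admits a simplicial map to $\partial\Delta^{n+1}$ that agrees with $\varphi$ on $K$.
\end{proof}

Because $K$ is induced, gluing this triangulation to another complex along part of $K$ produces a simplicial complex. Apply the lemma to a homotopy $S^m\times[0,1]\to\partial\Delta^{n+1}$. It follows that the minimum $C(a)$ is attained by a filling of \emph{any} prescribed labeled sphere representing $a$.

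\subsection{Zero sets and highly connected complements}

We use the Pontryagin--Thom construction for continuous maps. Write $S^n=\R^n\cup\{\infty\}$. Let $O\subset S^m$ be open, and let $\Phi:O\to\R^n$ have compact zero set. Choose a continuous $\chi:S^m\to[0,1]$ with support in $O$ that equals one near this set. The \emph{cutoff} $\widehat\Phi:S^m\to S^n$ equals $\Phi/\chi$ where $\chi>0$, and $\infty$ elsewhere. Denote its class by $[\Phi]\in\pi_m(S^n)$.

Any map $S^m\to S^n$ that has the same zero set as $\Phi$ and agrees with $\Phi$ near it represents $[\Phi]$. Indeed, two such maps become equal after the complement of a small ball about $0$ is collapsed. The class is unchanged by a homotopy whose zero set in $O\times[0,1]$ is compact.

In particular, let $f:S^m\to\partial\Delta^{n+1}$ and $O=f^{-1}(\itr\sigma)$. If $\psi:\itr\sigma\to\R^n$ has a single zero, of local degree one, then
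\begin{equation}\label{eq:PT}
 [\psi\circ f|_O]=[f].
\end{equation}
If $f$ is simplicial, the restriction to a component of $O$ gives the framed class of the corresponding component of the fibre.

\begin{lemma}[Factorization through a complement]\label{lem:factor}
Let $Z\subset S^m$ be a subpolyhedron whose complement $U$ is $\kappa$-connected, $\kappa\ge1$, and let $O\subsetneq U$ be open. Let $t,j\ge1$, and let
\[
 h:S^m\to\R^t,\qquad \Gamma:O\to\R^j
\]
be continuous. Suppose that $h$ has no zero on $Z$, that $\Gamma^{-1}(0)$ is closed in $U$, and that $m-t\le2\kappa+1$. Then $(h,\Gamma):O\to\R^{t+j}$ has compact zero set, and
\[
 [(h,\Gamma)]\in\Sigma^t\pi_{m-t}(S^j).
\]
\end{lemma}

\begin{proof}
The set $h^{-1}(0)$ is a compact subset of $U$, so its intersection with $\Gamma^{-1}(0)$ is compact. Form a cutoff $\widehat h:S^m\to S^t$ using a function with support in $U$. Form a cutoff $\widehat\Gamma:U\to S^j$ using a function on $U$ that equals one near $\Gamma^{-1}(0)$ and whose support, closed in $U$, lies in $O$. Choose the basepoint of $U$ outside $O$. Then $\widehat\Gamma$ is a based map.

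Define $\zeta:S^m\to S^t\wedge U$ by $\zeta(x)=\widehat h(x)\wedge x$ for $x\in U$, and send $Z$ to the basepoint. This is continuous, since $\widehat h=\infty$ on a neighbourhood of $Z$. The composite
\[
 S^m\xrightarrow{\ \zeta\ }S^t\wedge U
 \xrightarrow{\ 1\wedge\widehat\Gamma\ }S^t\wedge S^j
\]
has the same zero set as $(h,\Gamma)$ and agrees with it near that set. It therefore represents $[(h,\Gamma)]$.

By Freudenthal's theorem \cite[Corollary~4.24]{Hat}, the map $\pi_{m-t}(U)\to\pi_m(S^t\wedge U)$ is onto when $m-t\le2\kappa+1$. Thus $[\zeta]=\Sigma^t[\lambda]$ for some $\lambda:S^{m-t}\to U$, and the composite represents $\Sigma^t[\widehat\Gamma\circ\lambda]$.
\end{proof}

\section{Heavy colors and desuspension}\label{sec:heavy}

In this section $T$ triangulates $S^m$, the map $f:T\to\partial\Delta^{n+1}$ is simplicial, and $\sigma=[0,\ldots,n]$. An even permutation of the colors moves any other facet to $\sigma$ and preserves the class. A simplex is \emph{full} if it maps onto $\sigma$. The open set $O=f^{-1}(\itr\sigma)$ is the union of the open full simplices. A color $i$ is \emph{heavy} in $\tau$ if $|V_i(\tau)|>b$, and \emph{light} otherwise.

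We will thicken the fibre in $t=n-2s$ directions, and bend the thickening so that it leaves $O$ only through faces with no heavy color. These faces have small dimension, so their complement is highly connected and Lemma~\ref{lem:factor} applies.

\subsection{Vectors with many sign changes}

The directions of thickening come from Gale's moment curve construction \cite{Gale}. Write $|u|=\max_i|u_i|$ and $\one=(1,\ldots,1)$.

\begin{lemma}[A subspace of sign changes]\label{lem:gale}
For $2s<n$, the subspace
\[
 E=\Bigl\{u\in\R^{n+1}:\sum_{i=0}^n u_i\,P(i)=0
 \text{ for all polynomials }P\text{ of degree at most }2s\Bigr\}
\]
has dimension $n-2s$ and is orthogonal to $\one$. There is $\varepsilon>0$ such that every $u\in E$ has at least $s+1$ coordinates $\ge\varepsilon|u|$ and at least $s+1$ coordinates $\le-\varepsilon|u|$.
\end{lemma}

\begin{proof}
The dimension follows from the Vandermonde determinant, and $P=1$ gives orthogonality. Suppose that $I=\{i:u_i>0\}$ has at most $s$ elements. Take $P(y)=\prod_{i\in I}(y-i)^2$. No term of $\sum u_iP(i)$ is positive, so $u_i=0$ outside $I$. Since $\sum u_i=0$, we get $u=0$. Thus the $(s+1)$-st largest coordinate is a positive continuous function on the unit sphere of $E$. Let $\varepsilon$ be its minimum, and apply the result also to $-u$.
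\end{proof}

Let $E'$ be the orthogonal complement of $E\oplus\R\one$, so that $\dim E'=2s$. We write $\pr_E$ and $\pr_{E'}$ for the orthogonal projections.

\subsection{Proof of the desuspension theorem}

\begin{proof}[Proof of Theorem~\ref{th:desuspension}]
We may assume that some vertex has color $n+1$, since otherwise $f$ is null-homotopic. Put $t=n-2s$ and $d=\lfloor(k-1)/2\rfloor$.

\emph{The maps.} For $0\le i\le n$, let $f_i(x)$ be the sum of the barycentric coordinates of $x$ at the vertices of color $i$. Let $g_i(x)$ be the $(b+1)$-st largest of these coordinates, or zero if there are at most $b$ such vertices. Both functions are continuous on $S^m$, and $0\le g_i\le f_i$. Moreover, $g_i(x)>0$ exactly when $i$ is heavy in the \emph{carrier} of $x$, the smallest simplex containing $x$. Put
\[
 \delta=\min_{0\le i\le n}f_i,\qquad h=\pr_E(f_0,\ldots,f_n):S^m\to E.
\]
On $O$ we have $\delta>0$ and $\sum_if_i=1$. For $0\le\theta\le1$, define on $O$
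\begin{equation}\label{eq:bend}
 \Psi_i^\theta=\log f_i+\theta\,\frac{g_i}{\delta},\qquad
 \Gamma_\theta=\pr_{E'}(\Psi_0^\theta,\ldots,\Psi_n^\theta).
\end{equation}

\emph{The initial class.} We have $(h,\Gamma_0)=\psi\circ f$, where $\psi(y)=(\pr_Ey,\pr_{E'}\log y)$ and the logarithm is taken coordinatewise. This is the pair of maps in Birch's theorem \cite{Birch}. If $\psi(y)=0$, then $\log y=u+\gamma\one$ with $u\in E$, and
\[
 0=\langle y,u\rangle=e^\gamma\sum_iu_i(e^{u_i}-1).
\]
Hence $u=0$ and $y$ is the barycentre of $\sigma$. The derivative of $\psi$ there is the isomorphism $v\mapsto(\pr_Ev,(n+1)\pr_{E'}v)$ of $E\oplus E'$. Orient $E$ and $E'$ so that the local degree is one. Then \eqref{eq:PT} gives
\begin{equation}\label{eq:initial}
 [(h,\Gamma_0)]=[f].
\end{equation}

\emph{Estimates on the zero set.} Suppose that $x\in O$ and $\Gamma_\theta(x)=0$. Then $\Psi^\theta(x)=u+\gamma\one$ for some $u\in E$ and $\gamma\in\R$. The carrier of $x$ is full and has at most $s$ heavy colors. By Lemma~\ref{lem:gale}, there are light colors $l,l'$ with $u_l\ge\varepsilon|u|$ and $u_{l'}\le-\varepsilon|u|$. For these two colors, $\Psi^\theta$ equals $\log f_l$ and $\log f_{l'}$. Therefore
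\begin{equation}\label{eq:u-upper}
 2\varepsilon|u|\le u_l-u_{l'}=\log f_l-\log f_{l'}\le\log(1/\delta).
\end{equation}
A color with $f_i=\delta$ has $\Psi_i^\theta\le\log\delta+1$, because $g_i\le f_i$. A color with the largest $f_i$ has $\Psi_i^\theta\ge-\log(n+1)$. Subtracting gives
\begin{equation}\label{eq:u-lower}
 2|u|\ge\log(1/\delta)-1-\log(n+1).
\end{equation}
For every color $i$,
\begin{equation}\label{eq:compare}
 \log f_i+\theta g_i/\delta=u_i-u_l+\log f_l\le u_i-\varepsilon|u|.
\end{equation}
In particular,
\begin{equation}\label{eq:f-small}
 u_i\le\varepsilon|u|/2\quad\Longrightarrow\quad f_i\le e^{-\varepsilon|u|/2}.
\end{equation}
Combining \eqref{eq:compare} with \eqref{eq:u-upper} and $f_i\ge\delta$, we also obtain
\begin{equation}\label{eq:g-small}
 \theta g_i\le\Bigl(1+\frac1{2\varepsilon}\Bigr)\,\delta\log(1/\delta).
\end{equation}

\emph{Limit points.} Consider a sequence with $x_\nu\in O$, $\Gamma_{\theta_\nu}(x_\nu)=0$, and $x_\nu\to x\notin O$. The carrier $\rho$ of $x$ is a face of a full simplex but is not full, so $\delta(x_\nu)\to0$. By \eqref{eq:u-lower}, the corresponding vectors satisfy $|u_\nu|\to\infty$. Pass to a subsequence on which $u_\nu/|u_\nu|\to w\in E$. If $w_i\le0$, then \eqref{eq:f-small} gives $f_i(x)=0$. Thus
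\begin{equation}\label{eq:positive}
 w_i>0\quad\text{for every color $i$ occurring in }\rho.
\end{equation}
It follows that $\langle h(x),w\rangle=\sum_if_i(x)w_i>0$, and so $h(x)\ne0$.

Consequently, the zero set of the homotopy $(h,\Gamma_\theta)$ has no limit point outside $O\times[0,1]$. It is compact, and \eqref{eq:initial} yields
\begin{equation}\label{eq:final}
 [(h,\Gamma_1)]=[f].
\end{equation}
If all $\theta_\nu$ equal one, then \eqref{eq:g-small} also gives $g_i(x)=0$ for every $i$. In that case $\rho$ has no heavy color.

\emph{The complement.} Let $Z$ consist of the faces $\rho$ of full simplices that have no heavy color and satisfy \eqref{eq:positive} for some $w\in E$. This is a subcomplex of $T$. As above, $h$ has no zero on $Z$. Every nonzero $w\in E$ has at least $s+1$ negative coordinates, so a face in $Z$ has at most $n-s$ colors. Hence $O$ lies in $U=S^m\setminus Z$. A vertex of color $n+1$ belongs to $U\setminus O$. By the preceding step, $\Gamma_1^{-1}(0)$ is closed in $U$.

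If $\rho\in Z$ is a face of a full simplex $\tau$, then $|V_i(\rho)|\le\min\{|V_i(\tau)|,b\}$. The second condition in \eqref{eq:hypothesis} shows that $\rho$ has at most $n-s+d$ vertices. Thus $\dim Z\le n-s+d-1$. By general position, $U$ is $\kappa$-connected, where
\[
 \kappa=m-(n-s+d-1)-2=k+s-d-1\ge1.
\]
Since $2d\le k-1$, we have $m-t=k+2s\le2\kappa+1$. Lemma~\ref{lem:factor} and \eqref{eq:final} now give $[f]\in\Sigma^t\pi_{2s+k}(S^{2s})$.
\end{proof}

\subsection{A simplex with many faces}

A full simplex $\tau$ has $\prod_i|V_i(\tau)|$ faces of dimension $n$ over $\sigma$. We show that a single simplex already accounts for the lower bound.

\begin{prop}\label{prop:lower}
Suppose that $f$ represents $a\ne0$, and let $p\ge1$ be an integer with $2p-2<q(a)$. Then some full simplex $\tau$ satisfies
\[
 \mu(f,\sigma)\ge\prod_{i=0}^n|V_i(\tau)|
 \ge\max\Bigl\{2,\Bigl\lceil\frac{k+2}{2p}\Bigr\rceil\Bigr\}^p.
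\]
\end{prop}

\begin{proof}
Put $b=\max\{1,\lfloor(k+1)/2p\rfloor\}$, so that the last expression is $(b+1)^p$. Suppose that $\prod_i|V_i(\tau)|<(b+1)^p$ for every full $\tau$. Then each full simplex has at most $s=p-1$ heavy colors.

We check the second condition in \eqref{eq:hypothesis}. For $b=1$ the sum is zero. For $b\ge2$, put $\gamma_i=\min\{|V_i(\tau)|-1,b\}$. Convexity of the exponential function gives $(b+1)^{\gamma/b}\le1+\gamma$ for $0\le\gamma\le b$. Therefore
\[
 (b+1)^{\sum_i\gamma_i/b}\le\prod_i|V_i(\tau)|<(b+1)^p.
\]
The sum in \eqref{eq:hypothesis} is at most $\sum_i\gamma_i\le bp-1\le(k-1)/2$, as required.

If $s\ge1$, then $2s<q(a)\le n$, and Theorem~\ref{th:desuspension} gives $q(a)\le2s$, a contradiction. Let $s=0$. Since $f$ is essential, there is a full $m$-simplex. It has no heavy color, so its sum in \eqref{eq:hypothesis} equals $k$, again a contradiction.
\end{proof}

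\section{Sphere and surface fibres}\label{sec:fibres}

We first construct a ball whose fibre is the boundary of a simplex. We then apply Lemma~\ref{lem:factor} to the surface fibres of the second stem.

\subsection{A twisted tube}

The staircase triangulation of a framed tube is used in \cite[Lemma~2.6]{Mus} and, for classes in the image of $J$, in \cite{Fomin}. Framed surgery produces a homotopy sphere in every stable class of Kervaire invariant zero \cite{KM}. To keep the number of colors small, we need the following unstable PL version of this fact.

Let $G_r$ be the space of self-homotopy equivalences of $S^{r-1}$, and let $\widetilde{\PL}_r$ be the group of PL block automorphisms of $D^r$. For $r\ge3$, stabilization induces an isomorphism
\begin{equation}\label{eq:RS}
 \pi_k(G_r/\widetilde{\PL}_r)\cong\pi_k(G/\PL);
\end{equation}
see \cite[Theorem~1.10]{RS68}. The group on the right is $0,\Z_2,0,\Z$ for $k\equiv1,2,3,0\pmod4$, respectively. For $k\equiv2\pmod4$, the map $\pi_k^S=\pi_k(G)\to\pi_k(G/\PL)$ is the Kervaire invariant \cite{MM}. For the other values of $k$ it is zero, because $\pi_k^S$ is finite.

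\begin{lemma}[A PL twist]\label{lem:twist}
Let $r\ge3$, and let $\alpha:S^k\times S^{r-1}\to S^{r-1}$ be adjoint to an element of $\pi_k(G_r)$ whose image in $\pi_k^S$ is not exceptional. There is a PL homeomorphism $\phi$ of $S^k\times D^r$ such that the restriction of $\pr_2\circ\phi$ to $S^k\times S^{r-1}$ is homotopic to $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:RS}, the element vanishes in $\pi_k(G_r/\widetilde{\PL}_r)$, so it comes from $\pi_k(\widetilde{\PL}_r)$. It is then represented by a PL homeomorphism of $\Delta^k\times D^r$ that is the identity over $\partial\Delta^k$. Extend it by the identity over the rest of $S^k$.
\end{proof}

\begin{prop}\label{prop:upper}
If $q\ge2$ and $a'\in\pi_{q+k}(S^q)$ is not exceptional, then $C(a')\le N_+(k,q)$.
\end{prop}

\begin{proof}
Write $\Delta=\Delta^{q+1}$ and
\[
 S^{k+q+1}=(S^k\times\Delta)\cup(D^{k+1}\times\partial\Delta).
\]
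Remove the interior of a small PL ball from the interior of the second piece, and call what remains of this piece $W$. Then $D=(S^k\times\Delta)\cup W$ is a PL ball.

The manifold $W$ is the boundary connected sum of $D^{k+1}\times\partial\Delta$ and $S^{k+q}\times[0,1]$. Collapse the gluing disc. Map the first summand to $\partial\Delta$ by projection and the second by a representative of $a'$. This gives $\varphi:W\to\partial\Delta$, whose restriction to $\partial D$ represents $a'$ for a suitable orientation of $D$.

The restriction $\alpha$ of $\varphi$ to $S^k\times\partial\Delta$ is the projection, modified on one small disc by $\pm a'$. Its adjoint is the image of $\pm a'$ under
\[
 \pi_{q+k}(S^q)\cong\pi_k(\Omega^q_1S^q)\longrightarrow\pi_k(G_{q+1}),
\]
where $\Omega^q_1S^q$ is the space of based maps of degree one. Hence its image in $\pi_k^S$ is the stable class of $\pm a'$. Lemma~\ref{lem:twist} supplies a homeomorphism $\phi$ of $S^k\times\Delta$. By homotopy extension, we may assume that $\varphi=\pr_2\circ\phi$ on $S^k\times\partial\Delta$ and that $\varphi$ is simplicial on some triangulation of $\partial D$.

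Identify $S^k$ with $\partial\Delta^{k+1}$ and take the staircase triangulation of $\partial\Delta^{k+1}\times\Delta$. Its simplices are the chains, in the product order, of pairs $(v,i)$ whose first coordinates span a face of $\partial\Delta^{k+1}$. Label $(v,i)$ by $i$, and pull this labeled triangulation back by $\phi$. The resulting simplicial map is $\pr_2\circ\phi$. Lemma~\ref{lem:extension} extends it over $W$, with boundary class $a'$ and with no further fully labeled simplex.

Every fully labeled simplex is a chain
\[
 (v_0,0),\ldots,(v_{q+1},q+1),\qquad 0\le v_0\le\cdots\le v_{q+1}\le k+1.
\]
There are $\binom{k+q+3}{q+2}$ such sequences.
\end{proof}

\subsection{The groups $\pi_{n+2}(S^n)$}

Let $f:S^{n+2}\to\partial\Delta^{n+1}$ be simplicial on a smooth triangulation, with $n\ge2$. Let $N$ be a component of the fibre over an interior point of $\sigma$. Its vertices correspond to counted $n$-faces; denote their number by $v(N)$. Let $w_i$ be the number of source vertices of color $i$ in the full simplices meeting $N$. We use two facts from \cite[Lemmas~2.5, 2.8 and Corollary~2.9]{Mus}.
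\begin{enumerate}
\item[(a)] If some $w_i=1$, then the stable framed class of $N$ is that of a simplicial map $S^{n+1}\to\partial\Delta^n$, on a smooth triangulation, with $v(N)$ faces over one facet.
\item[(b)] If every $w_i\ge2$, then $v(N)\ge\sum_iw_i$ and $v(N)\ge2n+3$.
\end{enumerate}
Recall also that stabilization is injective on $\pi_{n+2}(S^n)$.

\begin{proof}[Proof of Theorem~\ref{th:second}]
We prove by induction on $n$ that $\mu(f,\sigma)\le9$ implies $[f]=0$. For $n=1$ the group is zero. Let $n\ge2$, and assume that $f$ is onto. It suffices to show that each component $N$ has zero stable class. If some $w_i=1$, this follows from (a) and the induction hypothesis.

Otherwise (b) gives $n\le3$ and $\sum_iw_i\le9$. Renumber the colors so that $w_0\le\cdots\le w_n$; this does not affect the vanishing of the class. For $n=2$ we obtain $w_0,w_1\le3$, and for $n=3$ we obtain $w_0=w_1=w_2=2$.

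Let $O$ be the component of $f^{-1}(\itr\sigma)$ containing $N$. Let $Z$ consist of the faces in the closure of $O$ whose colors form a proper subset of $\{0,\ldots,n-1\}$. For $n=2$, this is a subcomplex of two disjoint triangles, and it collapses to a graph. For $n=3$, it has dimension at most three. Each of its tetrahedra is spanned by the four vertices of two colors, and no triangle lies in two of them. In both cases $Z$ collapses to a complex of dimension at most $n-1$. A collapse does not change the homotopy type of the complement, so $U=S^{n+2}\setminus Z$ is simply connected.

Put
\[
 h=(f_0-f_1,\ldots,f_{n-2}-f_{n-1}),\qquad
 \Gamma=f_n-f_0f_1\cdots f_{n-1}\quad\text{on }O.
\]
On $Z$, the numbers $f_0,\ldots,f_{n-1}$ sum to one and one of them vanishes, so $h\ne0$. At a limit point of $\Gamma^{-1}(0)$ outside $O$, both $f_n$ and $f_0\cdots f_{n-1}$ vanish. Such a point lies in $Z$.

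As a map on $\itr\sigma$, the pair $(h,\Gamma)$ has a single zero, and it is nondegenerate: the first $n$ coordinates equal the positive root of $y^n+ny=1$. After changing the sign of $\Gamma$ if necessary, $[(h,\Gamma)]$ is the framed class of $N$. Apply Lemma~\ref{lem:factor} with $t=n-1$ and $j=\kappa=1$. This class lies in $\Sigma^{n-1}\pi_3(S^1)=0$.
\end{proof}

\section{The quantitative Sperner lemma for PL balls}\label{sec:balls}

\subsection{Proof of the main bounds}

\begin{proof}[Proof of Theorems~\ref{th:sphere} and~\ref{th:sperner}]
Proposition~\ref{prop:lower} with $p=\lceil q/2\rceil$ gives $\mu_{\PL}(a)\ge N_-(k,q)$. Applying this to $\Sigma a$ and using Lemma~\ref{lem:pyramid}, we get the lower bound for fillings.

Write $a=\Sigma^{n-q}a'$ with $q=q(a)$. If $a$ is not exceptional, neither is $a'$. Lemma~\ref{lem:pyramid} and Proposition~\ref{prop:upper} give
\begin{equation}\label{eq:chain}
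 N_+(k,q)\ge C(a')\ge\mu_{\PL}(\Sigma a')\ge C(\Sigma a')\ge\mu_{\PL}(\Sigma^2a')\ge\cdots.
\end{equation}
The term $C(a)$ occurs in this chain, and so does $\mu_{\PL}(a)$ when $q<n$. By the remark after Lemma~\ref{lem:extension}, the value $C(a)$ is attained by a filling of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
In the stable range, suspension is an isomorphism. Hence $q(\Sigma a)=q\le k+1<n$, and for a class that is not exceptional,
\[
 N_-(k,q)\le C(a)\le\mu_{\PL}(a)\le N_+(k,q).
\]
Put $\beta=\max\{2,2k/(3q)\}$. Since $q\le2p\le q+1\le3q/2$, we have $N_-\ge\beta^{q/2}$. Also $e(1+k/q)\le2e\beta\le\beta^{7/2}$. Therefore
\[
 \binom{k+q}{q}\le\bigl(e(1+k/q)\bigr)^q\le N_-^7.
\]
Next put $j=k+q\le2k+1$. For $k\ge3$ we have $j\ge5$, and
\[
 \frac{N_+}{\binom jq}=\frac{(j+1)(j+2)(j+3)}{(k+1)(q+1)(q+2)}
 \le\frac{(j+2)(j+3)}6\le\binom j2\le\binom jq.
\]
This proves \eqref{eq:stable}, and hence \eqref{eq:log} for $k>126$. For $k\le126$ there are only finitely many stable classes. By the monotonicity in \eqref{eq:chain}, their minima are bounded independently of $n$. They are at least two, so \eqref{eq:log} holds after adjusting the constants.
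\end{proof}

\subsection{Growth in the stable stems}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
\emph{The first odd torsion.} By Serre \cite{Serre}, the first $\ell$-torsion of $\pi_*(S^3)$ is a cyclic group of order $\ell$ in degree $2\ell$, and it maps isomorphically onto the $\ell$-torsion of $\pi^S_{2\ell-3}$. The finite group $\pi_{2\ell-1}(S^2)\cong\pi_{2\ell-1}(S^3)$ has no $\ell$-torsion. Thus $q(a)=3$, and \eqref{eq:bounds} gives both estimates.

\emph{Large order.} Put $i=\lfloor q(a)/2\rfloor$. The class comes from $S^{2i+1}$, whose homotopy groups in positive stems are finite, with $\ell$-torsion annihilated by $\ell^i$ \cite{CMN,Neis}. Hence $j\le i$, and $2j-2<q(a)=q(\Sigma a)$. Apply Proposition~\ref{prop:lower} to $\Sigma a$ with $p=j$, and then Lemma~\ref{lem:pyramid}.

\emph{Low filtration.} We use the mod two unstable Adams spectral sequence of $S^q$ \cite{BC}. In filtration $l$, its $E_1$-term has a basis of monomials $\lambda_{i_1}\cdots\lambda_{i_l}$ with $i_1<q$ and $i_{\nu+1}\le2i_\nu$. Such a monomial has stem $i_1+\cdots+i_l\le(q-1)(2^l-1)$. Suspension does not lower filtration. A desuspension of $a$ to $S^{q(a)}$ is therefore detected in some filtration $l\le r$, so $q(a)>k/(2^r-1)$. Finally, $C(a)\ge N_-\ge2^{q(a)/2}$.
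\end{proof}

If $q\to\infty$ and $\log q=o(\log k)$, then
\[
 N_-(k,q)=k^{(1/2+o(1))q},\qquad N_+(k,q)=k^{(1+o(1))q}.
\]
We do not know the correct constant in the exponent, and it may depend on the class. The factor one half enters through Lemma~\ref{lem:gale}, where light colors of both signs are needed.

Three further questions remain open. We have no upper bound of the form $N_+$ for $\mu_{\PL}(a)$ when $a$ is not a suspension. The lower bound in Theorem~\ref{th:sperner} says nothing when $\Sigma a=0$. Finally, we do not know whether the twisted tube can be replaced by a smooth or geometric triangulation with a comparable count.

\end{document}
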